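\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of global existence for the Boltzmann equation
for Bose--Einstein particles with anisotropic initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}
We give a short proof of the theorem of Li and Lu that the spatially homogeneous
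Boltzmann equation for Bose--Einstein particles, with a kernel of hard sphere
type, has a unique global bounded solution for small anisotropic initial data.
The main point is that the hard sphere gain term is bounded pointwise by
$12\|f\|_{L^1}^{4/3}\|f\|_{L^\infty}^{2/3}$. As this is sublinear in
$\|f\|_{L^\infty}$, the uniform bound on the solution follows from a maximum
principle. No intermediate equation and no iteration of the gain operator are
needed. The proof also weakens the smallness condition and removes the
assumption of pointwise decay of the initial datum.

\medskip
\noindent{\bf Keywords} Boltzmann equation; Bose--Einstein particles;
Global existence; Busemann's intersection inequality; Invariant region

\tableofcontents

\section{Introduction}

The velocity distribution $f(t,v)\ge0$ of a dilute, spatially homogeneous Bose
gas obeys the equation of Nordheim \cite{Nor} and Uehling and Uhlenbeck
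\cite{UU}. With Planck's constant scaled to $1$, it reads
\begin{equation}\label{eq}
\partial_t f=Q(f):=\iint_{\R^3\times\Sp}B(v-v_*,\sigma)
\big[f'f_*'(1+f+f_*)-ff_*(1+f'+f_*')\big]\dd\sigma\dd v_* .
\end{equation}
Here $f,f_*,f',f_*'$ are the values of $f(t,\cdot)$ at $v$, $v_*$ and
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad
v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
Throughout, $B(z,\sigma)$ is a measurable function of $(|z|,|z\cdot\sigma|)$
such that
\begin{equation}\label{kernel}
a\,\psi(|z|)\le B(z,\sigma)\le b|z|,\qquad
\psi(r):=\frac{r^{\beta+1}}{1+r^\beta},
\end{equation}
with constants $0<a\le b<\infty$ and $\beta\ge3$. This class contains the hard
sphere kernel and all the kernels
$|v-v_*|\big(\widehat\Psi(|v-v'|)+\widehat\Psi(|v-v_*'|)\big)^2$
admitted in \cite{LL}.

The cubic terms in \eqref{eq} cannot be controlled by mass and energy, and at
low temperature solutions may concentrate. For isotropic data there is a global
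theory of measure solutions and of their condensation; see
\cite{Lu04,Lu05,EV} and the recent paper \cite{LuoLiu}. Without isotropy,
Briant and Einav \cite{BE} constructed bounded solutions locally in time. They
followed the method of Carleman \cite{Car} and Arkeryd \cite{Ark}, in which one
first bounds the integrals of the solution over all planes and then the solution
itself. Li and Lu \cite{LL} obtained global bounded solutions for small data.
They solve cutoff equations, pass to an intermediate equation in which some
factors $f$ are replaced by $\min\{f,K\}$, and bound its solution by several
iterations of the gain operator, using the formula of Lu and Mouhot \cite{LM}
for the iterated operator.

The purpose of this paper is to prove the theorem of \cite{LL}, with its
explicit constants, by a more direct argument.

\subsection{Definition of solutions}

We write $\la v\ra=(1+|v|^2)^{1/2}$ and
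$\|f\|_{L^p_s}=\|\la v\ra^sf\|_{L^p(\R^3)}$. The notion of solution is that of
\cite{LL}.

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{eq} with initial datum $f_0$ is a function
$0\le f\in C([0,\infty)\times\R^3)\cap L^\infty([0,\infty);L^1_2)$ such that
$f(0,\cdot)=f_0$, $f(\cdot,v)\in C^1([0,\infty))$ for each $v$, and \eqref{eq}
holds at every point $(t,v)$. It is \emph{conservative} if
$\int(1,v,|v|^2)f(t,v)\dd v$ does not depend on $t$.
\end{definition}

\subsection{Moments and kinetic temperature}

For a nonzero initial datum $0\le f_0\in L^1_3$ put
\[
M_0=\int f_0\dd v,\qquad M_2=\int|v|^2f_0\dd v,\qquad
\rho=\frac{\|f_0\|_{L^1_3}}{\min\{M_0,M_2\}},\qquad \kappa=\frac ba .
\]
We shall often use that
\begin{equation}\label{rho}
\rho\ge1,\qquad\kappa\ge1,\qquad
M_0+M_2\le\|f_0\|_{L^1_3}\le\rho\min\{M_0,M_2\}.
\end{equation}
When the mean velocity vanishes, the ratio of the kinetic temperature to the
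critical temperature is (see \cite{LL})
\begin{equation}\label{temp}
\frac{\overline T}{\overline T_c}
=\frac{2\pi\,\zeta(3/2)^{5/3}}{3\,\zeta(5/2)}\cdot\frac{M_2}{M_0^{5/3}} .
\end{equation}

\subsection{Main result}

\begin{theorem}[Li and Lu \cite{LL}]\label{thm:LL}
Let $0\le f_0\in L^1_3\cap L^\infty_3\cap C(\R^3)$ satisfy $\int vf_0\dd v=0$,
$M_2>0$ and
\begin{equation}\label{small}
(M_0+\|f_0\|_{L^\infty})\rho^{4\beta}\le\delta:=
\frac1{2^{35\beta-11}}\,
\frac{(4\beta+2)^{2\beta+1}}{(4\beta+4)^{2\beta+2}}\,\kappa^{-2(\beta+1)} .
\end{equation}
Then $\overline T/\overline T_c\ge2\delta^{-2/3}$, and \eqref{eq} has exactly one
solution $f\in L^\infty([0,\infty);L^1_3\cap L^\infty\cap C(\R^3))$ with initial
datum $f_0$. This solution is conservative, and
\begin{equation}\label{LLbound}
\sup_{t\ge0}\|f(t)\|_{L^\infty}\le2^{35\beta}\kappa^{2(\beta+1)}
\Big(\frac{2\beta+2}{2\beta+3}\Big)^{2\beta-2}\rho^{4\beta}
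(M_0+\|f_0\|_{L^\infty}).
\end{equation}
\end{theorem}

We deduce it from the following stronger statement.

\begin{theorem}\label{thm:main}
Let $0\le f_0\in L^1_3\cap L^\infty\cap C(\R^3)$ satisfy $\int vf_0\dd v=0$,
$M_2>0$ and
\begin{equation}\label{K}
K:=\max\Big\{\|f_0\|_{L^\infty},\
2^{27}\kappa^6(8\rho)^{3(\beta+1)/2}M_0\Big\}\le1 .
\end{equation}
Then \eqref{eq} has a conservative solution $f$ with initial datum $f_0$ such that
\[
0\le f(t,v)\le K,\qquad
\|f(t)\|_{L^1_3}\le A:=2^7\kappa\|f_0\|_{L^1_3}
\qquad(t\ge0,\ v\in\R^3).
\]
It is the only solution with this initial datum in
$L^\infty_{\rm loc}([0,\infty);L^1_3\cap L^\infty)$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} does not assume $f_0\in L^\infty_3$. It also allows
$\|f_0\|_{L^\infty}$ to be as large as $1$; only the mass has to be small.
\end{remark}

\subsection{Strategy and organization of the paper}

Everything rests on the inequality
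\begin{equation}\label{gain}
G(f)(v):=\iint_{\R^3\times\Sp}|v-v_*|\,f'f_*'\dd\sigma\dd v_*
\le12\,\|f\|_{L^1}^{4/3}\|f\|_{L^\infty}^{2/3}.
\end{equation}
In Carleman's coordinates, $G(f)(v)$ involves the integrals of $f$ over the
planes through $v$. Their supremum is not controlled by $\|f\|_{L^1}$ and
$\|f\|_{L^\infty}$. Their $L^3$ norm with respect to the normal direction is,
and this suffices for \eqref{gain}. If $f\le K\le1$ and the collision frequency
is at least $\nu$, then \eqref{gain} gives
\[
Q(f)\le36\,b\,M_0^{4/3}K^{2/3}-\nu f .
\]
So $f$ cannot cross the level $K$ once $K\ge(36b/\nu)^3M_0^4$. The constant
$\nu$ comes from a bound on the third moment.

The $L^3$ bound on plane integrals is a non-sharp case of Busemann's intersection
inequality \cite{Bus}, in the form for functions given by Dann, Paouris and
Pivovarov \cite{DPP}. We prove it below. We have not seen \eqref{gain} stated
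elsewhere. Related estimates of the gain term can be found in
\cite{HJKL,AL,Zhu}, and uniform $L^\infty$ bounds for the classical and the
Fermi--Dirac equations in \cite{Ark,AGT,BL}.

The other ingredients are adaptations of known ones. The moment estimate uses
Bobylev's averaged form of the Povzner inequality \cite{Bob}. Lower bounds for the
collision frequency in terms of moments appear in \cite{AGT,LL}. The use of an
invariant convex set follows Bressan \cite{Bre} and Alonso and Gamba \cite{AG},
the fixed point formulation goes back to Wild \cite{Wild}, and the sign argument
for $L^1_2$ stability to Di Blasio \cite{DiB}. From \cite{LL} we keep the cutoff
$\min\{B,n\}$, the idea of getting compactness from stability under translations,
and the splitting \eqref{split}. No estimate from these papers is used without
proof.

Section 2 proves \eqref{gain} and a stability estimate. Section 3 solves the
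cutoff equations inside a fixed convex set. Section 4 removes the cutoff, and
Section 5 completes the proofs of the two theorems.

\section{Some properties of collision operators}

\subsection{Collision operators and cutoff equations}

For $n\in\{1,2,\dots,\infty\}$ let $B_n=\min\{B,n\}$, and let $Q_n$ be the
operator \eqref{eq} with kernel $B_n$, so that $Q_\infty=Q$. It commutes with
translations, and $Q_n(f)=Q_n^+(f)-fL_n(f)$, where
\[
Q_n^+(f)=\iint B_nf'f_*'(1+f+f_*)\dd\sigma\dd v_*,\qquad
L_n(f)=\iint B_nf_*(1+f'+f_*')\dd\sigma\dd v_* .
\]
We use the standard fact (see \cite{Vil}) that integrals of functions of
$(v,v_*,v',v_*')$ against $\mathrm d\mu_n=B_n\dd\sigma\dd v_*\dd v$ are unchanged
by each of the exchanges $v\leftrightarrow v_*$, $v'\leftrightarrow v_*'$ and
$(v,v_*)\leftrightarrow(v',v_*')$. With
\[
W(f)=ff_*(1+f'+f_*'),\qquad
\Delta\varphi=\varphi'+\varphi_*'-\varphi-\varphi_*,
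\]
this gives
\begin{equation}\label{weak}
\int\varphi\,Q_n(f)\dd v=\frac12\int W(f)\,\Delta\varphi\dd\mu_n .
\end{equation}
Let $\cB_N=\{f\ge0:\|f\|_{L^1_3}+\|f\|_{L^\infty}\le N\}$. Recall that
\[
\la v'\ra^2+\la v_*'\ra^2=\la v\ra^2+\la v_*\ra^2,\qquad
|v-v_*|\le\la v\ra\la v_*\ra .
\]
Hence $Q_n(f)$ is bounded in $L^1_2$, uniformly in $n$ and in $f\in\cB_N$. For
such $f$, all integrals in \eqref{weak} converge absolutely if
$|\varphi|\le C\la v\ra^2$, and for $n<\infty$ also if
$|\varphi|\le C\la v\ra^3$. By interpolation, the $L^1$ and $L^1_2$ topologies
coincide on $\cB_N$.

\begin{definition}
A \emph{mild solution} of $\partial_tf=Q_n(f)$ is a map $f\in C([0,\infty);L^1)$
which sends each bounded interval into some $\cB_N$ and satisfies
\[
f(t)=f(0)+\int_0^tQ_n(f(s))\dd s\quad\text{in }L^1,\qquad t\ge0 .
\]
\end{definition}

\subsection{Some lemmas and propositions}

We begin with Carleman's representation \cite{Car}. For $\omega\in\Sp$, let
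$\omega^\perp$ be the plane through $0$ orthogonal to $\omega$, with its
Lebesgue measure.

\begin{lemma}\label{lem:carleman}
For every Borel function $F\ge0$ and every $v\in\R^3$,
\[
\iint|v-v_*|F(v',v_*')\dd\sigma\dd v_*
=4\int_{\Sp}\int_0^\infty\int_{\omega^\perp}
F(v+r\omega,v+y)\,r\dd y\dd r\dd\omega .
\]
\end{lemma}

\begin{proof}
Put $w=v_*-v$. Let $2\alpha$ be the angle between $w$ and $\sigma$, and let
$\omega$ be the unit vector bisecting it. Then $v'-v=(w\cdot\omega)\omega$, the
vector $\omega$ runs over the hemisphere $w\cdot\omega>0$, and
$\mathrm d\sigma=4\cos\alpha\dd\omega$. Thus
$|w|\dd\sigma=4(w\cdot\omega)\dd\omega$. For fixed $\omega$ write $w=r\omega+y$
with $y\in\omega^\perp$. Then $v'=v+r\omega$ and $v_*'=v+y$.
\end{proof}

In particular, for each fixed $v$, the preimage of a null set under
$(v_*,\sigma)\mapsto v'$ is null. The same holds for $v_*'$, by
$\sigma\mapsto-\sigma$. So the collision integrals at $v$ depend only on the
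number $f(v)$ and on the almost everywhere class of $f$, and we may work with
Borel representatives.

\begin{lemma}[Busemann's inequality, non-sharp form]\label{lem:busemann}
Let $0\le g\le1$ be a Borel function on $\R^3$ and
$P(\omega)=\int_{\omega^\perp}g(y)\dd y$. Then
\[
\int_{\Sp}P(\omega)^3\dd\omega\le24\,\|g\|_{L^1}^2 .
\]
\end{lemma}

\begin{proof}
Write $P(\omega)^3$ as the integral of $g(x)g(y)g(z)$ over $(\omega^\perp)^3$.
By symmetry it is at most three times the integral over the region where
$|x\times y|$ is the largest of $|x\times y|$, $|y\times z|$, $|z\times x|$.
Almost everywhere in this region, Cramer's rule gives $z=sx+ty$ with
$|s|,|t|\le1$. So $z$ lies in a parallelogram of area $4|x\times y|$. Since
$g(z)\le1$,
\begin{equation}\label{P3}
P(\omega)^3\le12\int_{\omega^\perp}\int_{\omega^\perp}
g(x)g(y)\,|x\times y|\dd y\dd x .
\end{equation}

The integral of the right side over $\omega$ is given by the
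Blaschke--Petkantschin formula, which we derive. Let $\ell$ denote arc length on
great circles. On the set of orthogonal pairs $(\omega,\eta)$ of unit vectors,
the measures $\mathrm d\ell(\eta)\dd\omega$ and $\mathrm d\ell(\omega)\dd\eta$
agree: they have the same mass and are invariant under the transitive action of
$SO(3)$. Using polar coordinates for $x$, we get for Borel $F\ge0$
\[
\int_{\Sp}\int_{\omega^\perp}F(\omega,x)\dd x\dd\omega
=\int_{\R^3}\frac1{|x|}\int_{\Sp\cap x^\perp}F(\omega,x)\dd\ell(\omega)\dd x .
\]
As $\omega$ goes round the circle $\Sp\cap x^\perp$, the plane $\omega^\perp$
turns about the axis $\R x$ and sweeps out $\R^3$ twice. The distance from $y$
to this axis is $|x\times y|/|x|$. Cylindrical coordinates therefore give
\[
\frac1{|x|}\int_{\Sp\cap x^\perp}\int_{\omega^\perp}
g(y)\,|x\times y|\dd y\dd\ell(\omega)=2\|g\|_{L^1}.
\]
Hence the double integral in \eqref{P3} has integral $2\|g\|_{L^1}^2$ over $\Sp$.
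\end{proof}

\begin{proposition}\label{prop:gain}
Inequality \eqref{gain} holds for all $0\le f\in L^1\cap L^\infty$ and all
$v\in\R^3$. If $f\in\cB_N$, then also
\begin{equation}\label{wgain}
\iint|v-v_*|\,f'f_*'\big(\la v'\ra^2+\la v_*'\ra^2\big)\dd\sigma\dd v_*
\le C_N\la v\ra^2 .
\end{equation}
\end{proposition}

\begin{proof}
For \eqref{gain} we may assume, by homogeneity, that $\|f\|_{L^\infty}=1$. Put
$g=f(v+\cdot)$ and
\[
U(r,\omega)=\int_0^rg(s\omega)\,s\dd s\le\frac{r^2}2 .
\]
Then $\partial_r(U^{3/2})=\frac32U^{1/2}g(r\omega)\,r\le3\cdot2^{-3/2}g(r\omega)\,r^2$
for almost every $r$, so that
\[
\int_{\Sp}U(\infty,\omega)^{3/2}\dd\omega\le3\cdot2^{-3/2}\|f\|_{L^1}.
\]
By Lemma \ref{lem:carleman}, H\"older's inequality and Lemma \ref{lem:busemann},
\[
G(f)(v)=4\int_{\Sp}U(\infty,\omega)P(\omega)\dd\omega
\le4\big(3\cdot2^{-3/2}\|f\|_{L^1}\big)^{2/3}\big(24\|f\|_{L^1}^2\big)^{1/3}
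=12\|f\|_{L^1}^{4/3}.
\]

The integrand in \eqref{wgain} is symmetric in $v'$ and $v_*'$. In the coordinates
of Lemma \ref{lem:carleman} it is thus enough to treat the region $|y|\le r$,
where $\la v'\ra,\la v_*'\ra\le\la v\ra+r$. The part $r\le2\la v\ra$ contributes
at most $18\la v\ra^2G(f)(v)$. On the part $r>2\la v\ra$ the weight is at most
$\frac92r^2$, and $r\le2|v'|$. There we bound $f_*'$ by $\|f\|_{L^\infty}$ and
integrate over the disc $|y|\le r$. This part contributes at most
\[
18\pi\|f\|_{L^\infty}\int_{\Sp}\int_{2\la v\ra}^\infty
f(v+r\omega)\,r^5\dd r\dd\omega
\le144\pi\|f\|_{L^\infty}\|f\|_{L^1_3}.\qedhere
\]
\end{proof}

\begin{remark}
The exponents in \eqref{gain} are dictated by scaling. The indicator function of
a ball centred at $v$ shows that the constant $12$ cannot be lowered below
$8\pi^2(3/4\pi)^{4/3}\approx11.69$.
\end{remark}

\begin{proposition}\label{prop:stab}
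There is a constant $C$, depending only on $N$ and $b$, such that the following
holds for all $n\le\infty$.

{\rm(a)} If $f,g\in\cB_N$, then
\[
\|Q_n(f)-Q_n(g)\|_{L^1}\le C\int\min\{\la v\ra,n\}\,|f-g|\dd v .
\]

{\rm(b)} If $f,g$ are mild solutions of $\partial_tf=Q_n(f)$ with values in
$\cB_N$ on $[0,T]$, then
\[
\|f(t)-g(t)\|_{L^1_2}\le e^{Ct}\|f(0)-g(0)\|_{L^1_2},\qquad0\le t\le T .
\]
\end{proposition}

\begin{proof}
With $h=f-g$ we have
\begin{equation}\label{diff}
W(f)-W(g)=(hf_*+gh_*)(1+f'+f_*')+gg_*(h'+h_*').
\end{equation}

(a) By the symmetries of $\mu_n$, the left side is at most
\[
2\int|W(f)-W(g)|\dd\mu_n
\le2(1+2N)\int|h|(f_*+g_*)\dd\mu_n+4\int|h|\,g'g_*'\dd\mu_n .
\]
In the first term use $B_n\le(1+b)\la v_*\ra\min\{\la v\ra,n\}$. In the second
use \eqref{gain}.

(b) Let $\varphi=\la v\ra^2\sgn h$. Conservation of energy in a collision gives
\[
h\,\Delta\varphi\le2|h|\la v_*\ra^2,\qquad
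h_*\,\Delta\varphi\le2|h_*|\la v\ra^2,\qquad
|\Delta\varphi|\le2\big(\la v\ra^2+\la v_*\ra^2\big).
\]
By \eqref{weak}, \eqref{diff} and the symmetries of $\mu_n$,
\begin{align*}
\int\varphi\,\big(Q_n(f)-Q_n(g)\big)\dd v
&\le(1+2N)\int|h|\la v_*\ra^2(f_*+g_*)\dd\mu_n\\
&\quad+2\int|h|\,g'g_*'\big(\la v'\ra^2+\la v_*'\ra^2\big)\dd\mu_n
\ \le\ C\|h\|_{L^1_2}.
\end{align*}
The last step uses $B_n\le b\la v\ra\la v_*\ra$ in the first term and
\eqref{wgain} in the second. Now $h$ has a representative that is absolutely
continuous in $t$ for almost every $v$, and then
$\partial_t|h|=(Q_n(f)-Q_n(g))\sgn h$ almost everywhere. The right side is bounded
in $L^1_2$, so we may integrate against $\la v\ra^2\dd v\dd t$. Gronwall's lemma
finishes the proof.
\end{proof}

\section{Mild solutions of cutoff equations}

In Sections 3 and 4, $f_0$, $K$ and $A$ are as in Theorem \ref{thm:main}. Define
\[
\cS=\Big\{f\in L^1:\ 0\le f\le K,\quad\|f\|_{L^1_3}\le A,\quad
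\int(1,v,|v|^2)f\dd v=(M_0,0,M_2)\Big\}.
\]
This set is convex, contains $f_0$ and lies in $\cB_{A+1}$. It is closed in
$L^1$, by Fatou's lemma and because $L^1$ convergence in $\cB_{A+1}$ implies
$L^1_2$ convergence.

Put $R=2^{10}\kappa\rho$ and $\psi_R=\min\{\psi,R\}$. In this section
$aR\le n<\infty$, so that
\begin{equation}\label{Bn}
a\,\psi_R(|v-v_*|)\le B_n\le b|v-v_*| .
\end{equation}
Note that $\psi$ is increasing and $r-1\le\psi(r)\le r$. Note also that
$1\le1+f'+f_*'\le3$ for $f\in\cS$.

\subsection{Moment and collision frequency estimates}

\begin{lemma}\label{lem:moment}
There is $\gamma\in(0,2nM_0]$ such that
\[
\int\la v\ra^3Q_n(f)\dd v\le\gamma\big(A-\|f\|_{L^1_3}\big)
\qquad\text{for all }f\in\cS .
\]
\end{lemma}

\begin{proof}
Write $p=\la v\ra$, $q=\la v_*\ra$, $H=p^2+q^2$ and $m_k=\|f\|_{L^1_k}$. Then
$\Delta(\la\cdot\ra^3)=D-D'$, where
\[
D=H^{3/2}-p^3-q^3\ge0,\qquad D'=H^{3/2}-\la v'\ra^3-\la v_*'\ra^3\ge0 .
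\]
From $H^{1/2}\le p+q$ we get $D\le pq(p+q)$, and so $|v-v_*|D\le2pq(p^2+q^2)$.
Therefore
\begin{equation}\label{plus}
\frac12\int W(f)D\dd\mu_n\le24\pi b\,m_1m_3 .
\end{equation}

Next, $\la v'\ra^2$ and $\la v_*'\ra^2$ equal $\frac12H(1\pm u\cdot\sigma)$,
where $u=|v-v_*|(v+v_*)/H$ satisfies $|u|\le1$. The function
$\chi(s)=(\frac{1+s}2)^{3/2}+(\frac{1-s}2)^{3/2}$ is even and convex on $[-1,1]$.
Hence
\[
\int_{\Sp}D'\dd\sigma=2\pi H^{3/2}\int_{-1}^1\big(1-\chi(|u|s)\big)\dd s
\ge2\pi H^{3/2}\int_{-1}^1\big(1-\chi(s)\big)\dd s
=\frac{4\pi}5H^{3/2}\ge\frac{4\pi}5(p^3+q^3).
\]
Let $\lambda=2^6\kappa(m_2/M_0)^{1/2}$. Since $m_2=M_0+M_2$, this number does not
depend on $f$, and $\lambda\le R$ by \eqref{rho}. As
$\psi(|v-v_*|)\ge p-q-1\ge p-2q$, we have
\[
p^3\psi_R(|v-v_*|)\ge p^3\big(\min\{p,\lambda\}-2q\big)
\ge\lambda p^3-\lambda^2p^2-2p^3q .
\]
With \eqref{Bn} and the symmetry $v\leftrightarrow v_*$, this gives
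\begin{equation}\label{minus}
\frac12\int W(f)D'\dd\mu_n
\ge\frac{4\pi a}5\big(\lambda M_0m_3-\lambda^2M_0m_2-2m_1m_3\big).
\end{equation}

Finally, $(30\kappa+2)m_1\le32\kappa(M_0m_2)^{1/2}=\frac12\lambda M_0$. So
\eqref{weak}, \eqref{plus} and \eqref{minus} yield
\[
\int\la v\ra^3Q_n(f)\dd v\le\gamma(2\lambda m_2-m_3),\qquad
\gamma=\frac{2\pi}5a\lambda M_0\le2nM_0 .
\]
H\"older's inequality for $f_0$ gives
$2\lambda m_2=2^7\kappa\,m_2^{3/2}M_0^{-1/2}\le2^7\kappa\|f_0\|_{L^1_3}=A$.
\end{proof}

\begin{lemma}\label{lem:freq}
For all $f\in\cS$ and $v\in\R^3$,
\[
\nu:=\frac{aM_0}{11\kappa\,(8\rho)^{(\beta+1)/2}}\le L_n(f)(v)\le12\pi nM_0 .
\]
\end{lemma}

\begin{proof}
The upper bound follows from $B_n\le n$. For the lower bound, let
$r=\frac12|w_1-w_2|$ and $\mathrm d\Pi=f(w_1)f(w_2)\dd w_1\dd w_2$. One of
$|v-w_1|$, $|v-w_2|$ is at least $r$, and $\psi_R$ is nondecreasing. So by
\eqref{Bn},
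\begin{equation}\label{pair}
\int\psi_R(r)\dd\Pi\le2M_0\int\psi_R(|v-w|)f(w)\dd w
\le\frac{M_0}{2\pi a}L_n(f)(v).
\end{equation}
Let $\varepsilon=(8\rho)^{-1/2}$. Since $r^2=(r+r^{1-\beta})\psi(r)$, the three
cases $r\le\varepsilon$, $r\ge R$ and $\varepsilon<r<R$ show that
\begin{equation}\label{three}
r^2\le\varepsilon^2+\frac{r^3}R+(R+\varepsilon^{1-\beta})\,\psi_R(r).
\end{equation}
As the momentum of $f$ is zero, $\int r^2\dd\Pi=\frac12M_0M_2$. By \eqref{rho}
and $r^3\le\frac12(|w_1|^3+|w_2|^3)$,
\[
\int\varepsilon^2\dd\Pi=\frac{M_0^2}{8\rho}\le\frac{M_0M_2}8,\qquad
\int\frac{r^3}R\dd\Pi\le\frac{M_0A}R\le\frac{M_0M_2}8 .
\]
Integrating \eqref{three} and using \eqref{pair}, we obtain
\[
L_n(f)(v)\ge\frac{\pi aM_2}{2(R+\varepsilon^{1-\beta})} .
\]
Here $M_2\ge M_0/\rho$, and
$R+\varepsilon^{1-\beta}\le129\kappa(8\rho)^{(\beta-1)/2}$ because $\beta\ge3$.
The claim follows, since $4\pi/129>1/11$.
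\end{proof}

\subsection{Existence of mild solutions of cutoff equations}

\begin{proposition}\label{prop:cutoff}
The equation $\partial_tf=Q_n(f)$ has a mild solution $f^n$ with $f^n(0)=f_0$ and
$f^n(t)\in\cS$ for all $t\ge0$.
\end{proposition}

\begin{proof}
{\bf Step 1.} Let $\tau=(12\pi nM_0)^{-1}$. We show that the Euler step
\[
J(f)=f+\tau Q_n(f)=\big(1-\tau L_n(f)\big)f+\tau Q_n^+(f)
\]
maps $\cS$ into itself. By \eqref{K}, and since $36\cdot11<2^9$, we have
$K\ge(36b/\nu)^3M_0^4$. Hence \eqref{gain} gives, for $f\in\cS$,
\[
Q_n^+(f)\le3b\,G(f)\le36\,b\,M_0^{4/3}K^{2/3}\le\nu K .
\]
By Lemma \ref{lem:freq}, $\tau\nu\le\tau L_n(f)\le1$, so
\[
0\le J(f)\le(1-\tau\nu)K+\tau\nu K=K .
\]
By \eqref{weak}, $J(f)$ has the same mass, momentum and energy as $f$. By Lemma
\ref{lem:moment} and $\tau\gamma\le1$,
\[
\|J(f)\|_{L^1_3}\le(1-\tau\gamma)\|f\|_{L^1_3}+\tau\gamma A\le A .
\]
Thus $J(f)\in\cS$.

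{\bf Step 2.} By Proposition \ref{prop:stab}(a), $J$ is Lipschitz on $\cS$ in the
$L^1$ norm. For $u\in C([0,\infty);\cS)$ set
\[
(\Phi u)(t)=e^{-t/\tau}f_0+\frac1\tau\int_0^te^{-(t-s)/\tau}J(u(s))\dd s .
\]
This is an average of elements of the closed convex set $\cS$, so $\Phi$ maps
$C([0,\infty);\cS)$ into itself. For large $c$ it is a contraction in the complete
metric $\sup_te^{-ct}\|u(t)-\tilde u(t)\|_{L^1}$. Its fixed point satisfies
$u(0)=f_0$ and $\partial_tu=(J(u)-u)/\tau=Q_n(u)$.
\end{proof}

\section{Mild solutions of the original equation}

\subsection{Existence of mild solutions}

\begin{proposition}\label{prop:mild}
The equation $\partial_tf=Q(f)$ has a mild solution with $f(0)=f_0$ and
$f(t)\in\cS$ for all $t\ge0$.
\end{proposition}

\begin{proof}
For $|y|\le1$, the translate $f^n(t,\cdot+y)$ solves the same cutoff equation as
$f^n$, with values in $\cB_{8A+1}$. By Proposition \ref{prop:stab}(b),
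\[
\sup_n\|f^n(t,\cdot+y)-f^n(t)\|_{L^1}
\le e^{Ct}\|f_0(\cdot+y)-f_0\|_{L^1_2}\longrightarrow0\qquad(y\to0).
\]
Together with $\|f^n(t)\|_{L^1_3}\le A$, this makes $\{f^n(t)\}_n$ relatively
compact in $L^1$ for each $t$, by the Kolmogorov--Riesz theorem. Moreover
$\|\partial_tf^n\|_{L^1}$ is bounded uniformly in $n$ and $t$. By the
Arzel\`a--Ascoli theorem, a subsequence converges in $L^1$, locally uniformly in
$t$, to some $f\in C([0,\infty);\cS)$. The convergence then holds in $L^1_2$ too.
By Proposition \ref{prop:stab}(a), at each time,
\[
\|Q_n(f^n)-Q(f)\|_{L^1}\le C\|f^n-f\|_{L^1_1}+\|Q_n(f)-Q(f)\|_{L^1}.
\]
The right side is uniformly bounded and tends to $0$ along the subsequence, the
last term by dominated convergence. So the integral equation passes to the limit.
\end{proof}

\subsection{Continuity of the collision integrals}

Collecting the terms that contain the factor $f(v)$, we write
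\begin{equation}\label{split}
Q(f)(v)=\Gamma(f)(v)-f(v)\Lambda(f)(v),
\end{equation}
where
\[
\Gamma(f)=\iint Bf'f_*'(1+f_*)\dd\sigma\dd v_*,\qquad
\Lambda(f)=\iint B\big[f_*(1+f'+f_*')-f'f_*'\big]\dd\sigma\dd v_* .
\]
By the observation after Lemma \ref{lem:carleman}, the values of $\Gamma(f)$ and
$\Lambda(f)$ at every $v$ depend only on the almost everywhere class of $f$.

\begin{proposition}\label{prop:cont}
The maps $(f,v)\mapsto\Gamma(f)(v)$ and $(f,v)\mapsto\Lambda(f)(v)$ are continuous
on $\{f\in L^1_1:0\le f\le1\}\times\R^3$, with the $L^1_1$ topology in $f$.
\end{proposition}

\begin{proof}
We have $\Gamma(f)(v)=\Gamma(f(v+\cdot))(0)$, and likewise for $\Lambda$. The map
$(f,v)\mapsto f(v+\cdot)$ is continuous into $L^1_1$. So it suffices to prove
continuity in $f$ at $v=0$.

Let $f_k\to f$ in $L^1_1$. Every subsequence has a further subsequence along which
$f_k\to f$ almost everywhere and $f_k\le F$, for some $F\in L^1_1$ with $F\le1$.
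Along it, both integrands converge for almost every $(v_*,\sigma)$. They are
dominated by $b|v_*|(2F'F_*'+3F_*)$, which is integrable by \eqref{gain}.
Dominated convergence gives the claim.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:LL}}

Steps 1 and 2 prove Theorem \ref{thm:main}. Steps 3 and 4 deduce Theorem
\ref{thm:LL}.

\medskip
{\bf Step 1. Existence.} Let $f$ be the mild solution of Proposition
\ref{prop:mild}. It is continuous in $t$ with values in $L^1_1$. By Proposition
\ref{prop:cont}, the functions $\Gamma(t,v)=\Gamma(f(t))(v)$ and
$\Lambda(t,v)=\Lambda(f(t))(v)$ are continuous on $[0,\infty)\times\R^3$. Define
\[
g(t,v)=f_0(v)\,e^{-\int_0^t\Lambda(s,v)\dd s}
+\int_0^te^{-\int_s^t\Lambda(s_1,v)\dd s_1}\,\Gamma(s,v)\dd s .
\]
Then $g$ is continuous, is $C^1$ in $t$, and satisfies
$\partial_tg=\Gamma-\Lambda g$ everywhere. By \eqref{split}, $f$ satisfies the
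same linear equation in $L^1(\Omega)$ for each ball $\Omega$, with the same
initial datum. Since $\Lambda$ is locally bounded, Gronwall's lemma gives
$g(t)=f(t)$ almost everywhere, for every $t$.

It follows that $\Gamma(g(t))=\Gamma(t,\cdot)$ and
$\Lambda(g(t))=\Lambda(t,\cdot)$ everywhere. So $\partial_tg=Q(g)$ at every point.
Also $g(t)\in\cS$ for every $t$. This gives the conservation laws, the bound
$\|g(t)\|_{L^1_3}\le A$ and, by continuity, $0\le g\le K$ everywhere.

\medskip
{\bf Step 2. Uniqueness.} Let
$\tilde g\in L^\infty_{\rm loc}([0,\infty);L^1_3\cap L^\infty)$ be a solution with
initial datum $f_0$, and let $T>0$. By continuity and Fatou's lemma there is $N$
such that $\tilde g(t)\in\cB_N$ for every $t\le T$. So $Q(\tilde g(t))$ is bounded
in $L^1$ on $[0,T]$. Integrating \eqref{eq} in time shows that $\tilde g$ is a mild
solution. By Proposition \ref{prop:stab}(b), $\tilde g(t)=g(t)$ almost everywhere,
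and hence everywhere.

\medskip
{\bf Step 3. The constants.} Let $f_0$ be as in Theorem \ref{thm:LL}. Since
$\beta\ge3$, we have $27\le9\beta$, $\frac32(\beta+1)\le2\beta$ and
$6\le2(\beta+1)$. As $\kappa,\rho\ge1$, the number $K$ defined in \eqref{K}
satisfies
\begin{equation}\label{Kbound}
K\le2^{15\beta}\kappa^{2(\beta+1)}\rho^{4\beta}(M_0+\|f_0\|_{L^\infty}).
\end{equation}
By \eqref{small}, the right side is at most $2^{11-20\beta}<1$. So Theorem
\ref{thm:main} applies and gives existence, uniqueness and the conservation laws.
Since $\frac{2\beta+2}{2\beta+3}\ge\frac12$, the estimate \eqref{LLbound} follows
from $g\le K$ and \eqref{Kbound}.

\medskip
{\bf Step 4. The temperature.} By \eqref{rho} and \eqref{small},
\[
\frac{M_2}{M_0^{5/3}}\ge\frac1{\rho M_0^{2/3}}
\ge\big(\rho^{4\beta}M_0\big)^{-2/3}\ge\delta^{-2/3}.
\]
The numerical factor in \eqref{temp} exceeds $2$, because
$\zeta(3/2)>\zeta(5/2)>1$. Hence $\overline T/\overline T_c\ge2\delta^{-2/3}$,
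which is the high temperature bound stated in \cite{LL}. \qed

\end{document}
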